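# Existence of Kähler–Einstein metrics on Kronecker moduli spaces with many arrows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a,b\ge 2$ be integers, and write $X(m;a,b)$ for the moduli space of semistable representations of dimension $(a,b)$ of the quiver with two vertices and $m$ parallel arrows. We show that this Fano variety is K-polystable, and therefore Kähler–Einstein, whenever $m\ge 8(ab)^8$. Thus, for each dimension vector, the existence problem is solved for all but finitely many $m$. We do not assume that $a$ and $b$ are coprime. The same proof applies to moduli of tuples of symmetric or skew-symmetric forms.

**Contents.** 1. Introduction. 2. Preliminaries. 3. The quotient and its invariant divisors. 4. A bound for the vanishing of invariants. 5. The proof of the main theorem.

## 1. Introduction

### 1.1. Kronecker moduli spaces

We work over $\mathbb C$. A Kronecker module of dimension $(a,b)$ with $m$ arrows is an $m$-tuple of linear maps $\mathbb C^a\to\mathbb C^b$. The semistable ones have a projective moduli space ([6], [9]):
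$$X(m;a,b)=\mathbb P\big(\operatorname{Hom}(\mathbb C^a,\mathbb C^b)^{\oplus m}\big)/\!\!/\,(SL_a\times SL_b).$$
For $a=1$ this is a Grassmannian. For coprime $a,b$ and large $m$ it is a smooth Fano variety of Picard rank one and dimension $mab-a^2-b^2+1$ ([6], [7]). Drézet [6] showed that the moduli spaces of sheaves on $\mathbb P^2$ of height zero are of this form.

We ask whether these varieties are Kähler–Einstein. The analogous question for moduli of bundles on a curve is treated in rank two in [18]. The following theorem makes the question algebraic. It is proved in [3], [16] for smooth varieties and in [11], [12] in general.

**Theorem 1.1.1.** *A K-polystable Fano variety with klt singularities has a Kähler–Einstein metric. If the variety is singular, the metric is understood in the weak sense.*

The group $GL_m$ acts on $X(m;a,b)$, with a dense orbit when $m\ge ab$. The closest earlier result is Delcroix's criterion [4], which decides K-stability when a Borel subgroup has a dense orbit. For $m\ge ab$, however, every Borel orbit has codimension at least $\binom{ab}{2}-(a^2+b^2-2)$. This number is positive for all $a,b\ge2$ except $a=b=2$, and it is unbounded. As far as we know, the question has been open for these non-spherical families.

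### 1.2. Main result and organization of the paper

**Theorem 1.2.1.** *Let $a,b\ge2$ and $m\ge 8(ab)^8$. Then $X(m;a,b)$ is a K-polystable Fano variety with klt singularities. In particular it has a Kähler–Einstein metric.*

**Corollary 1.2.2.** *If in addition $\gcd(a,b)=1$, the tangent bundle of $X(m;a,b)$ is slope stable.*

**Remark 1.** This is a partial answer to the question of 1.1. The bound on $m$ is surely far from optimal, and we prove nothing for smaller $m$.

**Organization.** In 1.3 we recall the criterion for K-polystability that we use. In 1.4 we explain the idea of the proof and state a more general theorem. Section 2 collects three elementary tools. In Section 3 we attach a lattice to each invariant divisor, and use it to bound the log discrepancy from below. Section 4 bounds the order of vanishing of invariants from above. The two bounds are compared in Section 5.

### 1.3. Review of the valuative criterion

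Let $X$ be a Fano variety with klt singularities. Let $E$ be a prime divisor over $X$, that is, a prime divisor on a normal birational model $Y\to X$. Its log discrepancy is
$$A(E)=1+\operatorname{ord}_E(K_{Y/X}).$$
For $k$ sufficiently divisible, choose a basis $s_1,\dots,s_{d_k}$ of $H^0(X,-kK_X)$ compatible with the filtration by order of vanishing along $E$. The expected order of vanishing is
$$S(E)=\lim_{k\to\infty}\frac1{k\,d_k}\sum_{i=1}^{d_k}\operatorname{ord}_E(s_i).$$
The limit exists, and it agrees with the usual definition by volumes [2]. We use the following theorem of Zhuang ([17], Corollary 4.14).

**Theorem 1.3.1.** *Let a reductive group $G$ act on $X$. If $A(E)>S(E)$ for every $G$-invariant prime divisor $E$ over $X$, then $X$ is K-polystable.*

### 1.4. Idea of the proof and a reformulation of the main theorem

The proof uses only one property of the group $SL_a\times SL_b$, so we isolate it.

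**Construction 1.4.1.** Let $V$ be a vector space of dimension $N$. Let $H\subset SL(V)$ be a connected semisimple subgroup with Lie algebra $\mathfrak h$. Write
$$\mathfrak{sl}(V)=\mathfrak h\oplus\mathfrak p,$$
where the summands are orthogonal for the trace form. **We assume that $\mathfrak p$ is a nontrivial irreducible representation of $H$.** Put
$$q=\dim\mathfrak p,\qquad W=\operatorname{Hom}(\mathbb C^m,V),\qquad R=\mathbb C[W]^H,\qquad X=\operatorname{Proj}R.$$
The group $GL_m$ acts on $X$. Note that $2\le q\le N^2-4$, and that $\mathfrak{sl}(V)^H=0$.

**Theorem 1.4.2.** *If $m\ge 8N^8$, then $X$ is a K-polystable Fano variety with klt singularities.*

For Theorem 1.2.1, take $V=\operatorname{Hom}(\mathbb C^a,\mathbb C^b)$ and let $H$ be the image of $SL_a\times SL_b$. Then $\mathfrak p=\mathfrak{sl}_a\otimes\mathfrak{sl}_b$ is irreducible. The assumption also holds for $SL_n$ acting on $\operatorname{Sym}^2\mathbb C^n$ with $n\ge2$, or on $\bigwedge^2\mathbb C^n$ with $n\ge4$.

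Here is the idea. We describe an invariant divisor $E$ by a formal curve, following Luna and Vust [13]. This gives a lattice in $V((t))$ with elementary divisors $t^{\xi_1},\dots,t^{\xi_N}$. We do not try to classify the lattices that occur.

After a common rescaling, both $A(E)$ and $S(E)$ have the main term $m\sum\xi_i$. The log discrepancy falls short of this term by at most a constant times $\sum\xi_i$, and the constant does not depend on $m$. The expected order falls short by at least a constant times $\sqrt m\sum\xi_i$.

The second estimate has two ingredients. First, the weights of an $H$-invariant vector have mean zero, and the Casimir operator computes their variance. So such a vector cannot vanish to high order. Second, the normalized highest weights occurring in $R$ lie, on average, at distance at least of order $\sqrt m$ from the scalars. The final comparison is in the spirit of the barycenter condition of [4].

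## 2. Preliminaries

Let $\kappa\supset\mathbb C$ be an algebraically closed field, and put $O=\kappa[[t]]$ and $K=\kappa((t))$. A bar on an $O$-point denotes reduction modulo $t$.

### 2.1. Lattices

Let $L$ be an $O$-lattice in a finite-dimensional $K$-vector space. For a nonzero vector $v$ put
$$\operatorname{ord}_L(v)=\max\{j: v\in t^jL\}.$$
We use the same notation for the lattices induced by $L$ in exterior and symmetric powers. The following facts are immediate from the theory of elementary divisors.

**Lemma 2.1.1.**

1. *If $L\subset L'$ and $\partial$ is a nonzero vector in the top exterior power, then $\operatorname{ord}_{L'}\partial=\operatorname{ord}_L\partial+\operatorname{length}(L'/L)$.*
2. *Let $0\to T_1\to T_2\to T_3\to0$ be an exact sequence of $K$-vector spaces and $L_2\subset T_2$ a lattice. Put $L_1=L_2\cap T_1$, and let $L_3$ be the image of $L_2$. If $\partial_2=\partial_1\wedge\partial_3$ with $0\neq\partial_i\in\det T_i$, then $\operatorname{ord}_{L_2}\partial_2=\operatorname{ord}_{L_1}\partial_1+\operatorname{ord}_{L_3}\partial_3$.*

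### 2.2. Semistable points

A point of $W$ is semistable if some homogeneous element of $R$ of positive degree does not vanish on it.

Fix a maximal compact subgroup $H_c\subset H$ and an $H_c$-invariant Hermitian form on $V$. Give $\mathbb C^m$ its standard form, and give $\operatorname{End}V$ the norm $|\eta|^2=\operatorname{tr}(\eta\eta^*)$. The decomposition $\operatorname{End}V=\mathbb C\oplus\mathfrak h\oplus\mathfrak p$ is orthogonal and is preserved by $\eta\mapsto\eta^*$. We write $\eta_{\mathfrak h}$ and $\eta_{\mathfrak p}$ for the components of $\eta$.

For $0\ne x\in W$ put $\rho(x)=xx^*/\operatorname{tr}(xx^*)$. This is a nonnegative Hermitian operator of trace one, so $|\rho(x)|\le1$.

**Lemma 2.2.1** (Kempf–Ness [8]). *If $x$ is semistable, then $\inf_{h\in H}|\rho(hx)_{\mathfrak h}|=0$.*

*Proof.* The closure of $Hx$ does not contain $0$, so it contains a nonzero vector $x'$ of minimal norm. Differentiating $\|hx'\|^2$ at $h=1$ gives $\rho(x')_{\mathfrak h}=0$. Now use the continuity of $\rho$. ∎

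### 2.3. Multigraded algebras

Let $\mathcal C$ be the cone of $y\in\mathbb R^N$ with $y_1\ge\dots\ge y_N$ and $\sum y_i=0$. The next lemma is standard; compare [14].

**Lemma 2.3.1.** *Let $B=\bigoplus_{\alpha\in\mathcal C\cap\mathbb Z^N}B_\alpha$ be a finitely generated graded commutative algebra with $B_0=\mathbb C$. There are an integer $p\ge0$ and a nonzero locally finite measure $\nu$ on $\mathcal C$, homogeneous of degree $p$, such that*
$$k^{-p}\sum_\alpha \dim B_\alpha\cdot\varphi(\alpha/k)\longrightarrow\int\varphi\,d\nu$$
*for every continuous function $\varphi$ with compact support.*

*Proof.* Choose homogeneous generators of nonzero degree, and pass to an initial ideal. The standard monomials form a finite disjoint union of translates of coordinate cones $\mathbb N^I$. Let $p$ be the largest cardinality of such an $I$. The degree maps $\mathbb R_{\ge0}^I\to\mathcal C$ are linear, and they are proper because $\mathcal C$ contains no line. Let $\nu$ be the sum of the direct images of Lebesgue measure over the cones with $|I|=p$. The assertion is the convergence of Riemann sums. ∎

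## 3. The quotient and its invariant divisors

From now on we are in the setting of Construction 1.4.1, and $m>N$.

### 3.1. Generalities on the quotient

Let $W^\circ\subset W$ be the set of surjective maps. Put $\widetilde H=H\cdot\mathbb G_m\subset GL(V)$, with Lie algebra $\widetilde{\mathfrak h}$.

**Proposition 3.1.1.**

1. *The quotient map restricts to a principal $\widetilde H$-bundle $\pi:W^\circ\to X^\circ$ over an open subset $X^\circ\subset X$. The group $GL_m$ is transitive on $X^\circ$, and $\dim X=N(m-N)+q$.*
2. *The complement of $X^\circ$ has codimension at least two.*
3. *$X$ is a Fano variety with klt singularities, and $H^0(X,-kK_X)=R_{kmN}$.*

*Proof.* (1) The maximal minors $\Delta_I$ of $x\in W$ belong to $R$. The open sets $\{\Delta_I\ne0\}$ cover $W^\circ$. Each of them is $GL(V)$-equivariantly isomorphic to $GL(V)\times\mathbb A^{N(m-N)}$, with trivial action on the second factor. So the corresponding affine chart of $X$ is $(\widetilde H\backslash GL(V))\times\mathbb A^{N(m-N)}$. We have $\dim\widetilde H\backslash GL(V)=q$, and $GL_m$ is transitive on $W^\circ$.

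(2) The group $H$ is connected and has no nontrivial characters, so the irreducible factors of an invariant are invariant. Hence $R$ is factorial. A prime divisor disjoint from $X^\circ$ would be defined by a common factor of all the $\Delta_I$. There is no such factor, because $W\setminus W^\circ$ has codimension $m-N+1\ge2$.

(3) At $x\in W^\circ$ we have the exact sequence
$$0\to\widetilde{\mathfrak h}\xrightarrow{\ \eta\mapsto\eta x\ }W\to T_{\pi(x)}X\to0. \tag{3.1}$$
Fix generators $\partial$ of $\det W$ and $\partial_{\mathfrak h}$ of $\det\widetilde{\mathfrak h}$. Define $\partial_x\in\det T_{\pi(x)}X$ by
$$\partial=(\partial_{\mathfrak h}\,x)\wedge\partial_x.$$
The group $\widetilde H$ acts trivially on $\det\widetilde{\mathfrak h}$. On $\det W$, the group $H$ acts trivially and the scalars act with weight $mN$. So the sections of $-kK$ over $X^\circ$ are exactly the expressions $f(x)\partial_x^{\otimes k}$, where $f$ is an $H$-invariant function on $W^\circ$ of degree $kmN$. Every such $f$ extends to $W$.

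Since $X$ is normal, (2) gives $H^0(X,-kK_X)=R_{kmN}$. It also shows that, for sufficiently divisible $k$, the sheaf $\mathcal O(-kK_X)$ is the ample line bundle $\mathcal O(kmN)$.

Finally, $X$ is locally a quotient of a smooth affine variety by a reductive group. By Schoutens [15], such a quotient is klt if it is $\mathbb Q$-Gorenstein. ∎

### 3.2. The lattice attached to an invariant divisor

Let $E\subset Y$ be a $GL_m$-invariant prime divisor over $X$, and put $n=\dim X$. Choose a uniformizer $\tau\in\mathcal O_{Y,E}$. Choose $z_1,\dots,z_{n-1}\in\mathcal O_{Y,E}$ lifting a transcendence basis of $\mathbb C(E)$.

By Hensel's lemma, the completion of $\mathcal O_{Y,E}$ is $\mathbb C(E)[[\tau]]$, for a coefficient field containing the $z_i$. Let $\kappa$ be an algebraic closure of $\mathbb C(E)$. The generic point of $X$ then gives a point $\gamma\in X^\circ(\kappa((\tau)))$.

**Lemma 3.2.1.** *For some $e\ge1$ and $t=\tau^{1/e}$, there is $x\in W(O)\cap W^\circ(K)$ such that $\pi(x)=\gamma$ and $\bar x$ is semistable.*

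*Proof.* This is the usual semistable replacement argument. Every finite extension of $\kappa((\tau))$ has the form $\kappa((\tau^{1/e}))$, and we pass to such extensions freely.

Lift $\gamma$ to $x'\in W^\circ(K)$. After rescaling $x'$, every element of a finite homogeneous set of generators of $R$ takes a value in $O$ at $x'$, and one of these values is a unit. The orbit of $x'$ under $H$ is closed in $W_K$. Let $Z$ be its closure in $W_O$.

Since $H$ is reductive and $Z$ is closed and invariant, the image of $Z$ in $\operatorname{Spec}(R\otimes O)$ is closed. So $Z$ meets the special fibre. Since $Z$ is flat over $O$, it has a point $x$ over a finite extension of $O$. Invariants take the same values at $x$ and at $x'$, so $\bar x$ is semistable. ∎

**Construction 3.2.2.** Fix $x$ as in the lemma, and put
$$\Lambda=x(O^m)\subset V_O=V\otimes O,\qquad L=\operatorname{Hom}(O^m,\Lambda)\subset W\otimes K.$$
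Fix an orthonormal basis of $V$. By the theory of elementary divisors,
$$x=g\,t^\xi x_0,\qquad \Lambda=g\,t^\xi V_O.$$
Here $g\in GL(V_O)$, the map $x_0:O^m\to V_O$ is surjective, and $t^\xi=\operatorname{diag}(t^{\xi_1},\dots,t^{\xi_N})$ with integers $\xi_i\ge0$. Put
$$\mu=\frac1N\sum_i\xi_i,\qquad \xi^0=(\xi_1-\mu,\dots,\xi_N-\mu).$$
Let $V_0\subset V$ be the span of the basis vectors with $\xi_i=0$. The image of $\bar x$ is $\bar g(V_0\otimes\kappa)$.

**Lemma 3.2.3.**

1. *We have $\mu>0$ and $0<|\xi^0|\le\sqrt{N(N-1)}\,\mu$.*
2. *For $k$ sufficiently divisible and $0\ne f\in R_{kmN}$,*
$$e\operatorname{ord}_E(f)=\operatorname{ord}_t f(x)\le\operatorname{ord}_{\operatorname{Sym}(L^\vee)}(f).$$

*Proof.* (1) If $\xi=0$, then $\bar x$ is surjective, and the centre of $E$ on $X$ meets $X^\circ$. This is impossible, because the centre is a proper closed $GL_m$-invariant subset. So $\mu>0$. Since $\bar x\ne0$, some $\xi_i$ is zero, and so $\xi^0\ne0$. Finally, $|\xi^0|^2=\sum\xi_i^2-N\mu^2\le N^2\mu^2-N\mu^2$.

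(2) Since $\bar x$ is semistable, there is $f_0\in R_{kmN}$ for which $f_0(x)$ is a unit. This section generates $\mathcal O(-kK_X)$ at the centre of $E$. Applying $\operatorname{ord}_E$ to $f/f_0$ gives the equality.

Put $j=\operatorname{ord}_tf(x)$. Since $E$ is invariant, $\operatorname{ord}_tf(xc)=j$ for all $c\in GL_m(\mathbb C)$. These matrices are Zariski dense in $\operatorname{Mat}_m(\kappa)$. Hence all coefficients of the polynomial $c\mapsto f(xc)$ lie in $t^jO$. The linear map $\operatorname{Mat}_m(O)\to L$ given by $c\mapsto xc$ is a split surjection. Therefore $f\in t^j\operatorname{Sym}(L^\vee)$. ∎

### 3.3. The log discrepancy

The correction term in the next proof is the dimension of a Schubert cell in the affine Grassmannian. It also appears in Docampo's computation of codimensions of orbits of arcs of matrices [5].

**Proposition 3.3.1.** *We have $e\,A(E)\ge mN\mu-N(N-1)\mu$.*

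*Proof.* Let $T=\gamma^*T_X$, viewed as a vector space over $K$. Let $T_{\log}\subset T$ be the lattice dual to $dz_1,\dots,dz_{n-1},d\tau/\tau$. These forms are a basis of $\Omega_Y(\log E)$ at the generic point of $E$.

Let $f_0$ be as in the previous proof. By the definition of log discrepancy, $f_0$ has order $-kA(E)$ along $E$ as a rational section of $-k(K_Y+E)$. Its value at $\gamma$ is $f_0(x)\partial_x^{\otimes k}$, and $f_0(x)$ is a unit. Hence
$$\operatorname{ord}_{T_{\log}}(\partial_x)=-e\,A(E). \tag{3.2}$$

**Step 1.** *Put $L'=L+\operatorname{End}(V_O)\,x$, and let $L''\subset T$ be the image of $L'$ under $d\pi_x$. Then $T_{\log}\subset L''$.*

The derivations $\partial/\partial z_i$ extend to $\kappa$, and then coefficientwise to $K$. The derivation $\tau\partial/\partial\tau$ extends to $K$ as $e^{-1}t\,\partial/\partial t$. Let $D$ be any of these $n$ derivations. It preserves $O$, and $Dt/t\in O$.

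Since $\pi(x)=\gamma$, the vector of $T$ defined by $D$ is $d\pi_x(Dx)$. We have
$$Dx=(Dg)g^{-1}x+g\,t^\xi\Big(\frac{Dt}{t}\operatorname{diag}(\xi)\,x_0+Dx_0\Big).$$
The first term lies in $\operatorname{End}(V_O)x$ and the second lies in $L$.

**Step 2.** *We have $\operatorname{ord}_{L'}(\partial)\le -mN\mu+N(N-1)\mu$.*

Clearly $\operatorname{ord}_L(\partial)=-m\sum\xi_i=-mN\mu$. For $\eta\in\operatorname{End}(V_O)$, we have $\eta x\in L$ if and only if $\eta\Lambda\subset\Lambda$. Therefore
$$\operatorname{length}(L'/L)=\sum_{i<j}|\xi_i-\xi_j|\le\sum_{i<j}(\xi_i+\xi_j)=N(N-1)\mu.$$
Now apply Lemma 2.1.1(1).

**Step 3.** The lattice $L'$ contains $(\widetilde{\mathfrak h}\otimes O)x$. So $\partial_{\mathfrak h}x$ has nonnegative order with respect to $L'\cap(\widetilde{\mathfrak h}\otimes K)x$. Applying Lemma 2.1.1(2) to (3.1), and using Step 1, we get
$$\operatorname{ord}_{T_{\log}}(\partial_x)\le\operatorname{ord}_{L''}(\partial_x)\le\operatorname{ord}_{L'}(\partial).$$
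The proposition follows from (3.2) and Step 2. ∎

## 4. A bound for the vanishing of invariants

We keep the notation of 3.2. Let $\lambda$ be a partition with at most $N$ parts. Write $|\lambda|=\sum\lambda_i$ for its size, and put
$$\lambda^0=(\lambda_1-|\lambda|/N,\dots,\lambda_N-|\lambda|/N)\in\mathcal C.$$
The Euclidean norm of $\lambda^0$ is denoted $\|\lambda^0\|$. Let $S_\lambda$ be the Schur functor. By Cauchy's formula, the $GL_m$-isotypic decomposition of $R$ is
$$R=\bigoplus_\lambda R_\lambda,\qquad R_\lambda=S_\lambda(V^*)^H\otimes S_\lambda(\mathbb C^m).$$
Put
$$\theta=\frac1{q\sqrt{N(N-1)}}.$$
Our aim in this section is the following estimate.

**Lemma 4.0.1.** *Let $|\lambda|=kmN$ with $k$ sufficiently divisible. Every nonzero $f\in R_\lambda$ satisfies*
$$e\operatorname{ord}_E(f)\le\big(|\lambda|-\theta\|\lambda^0\|\big)\mu.$$

Put $M=S_\lambda(V^*)$. Let $M_i\subset M$ be the subspace on which $t^\xi$ acts by $t^{-i}$, and put $M_{\ge j}=\bigoplus_{i\ge j}M_i$. We will reduce Lemma 4.0.1 to a statement over $\mathbb C$.

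**Lemma 4.0.2.** *Let $g_1\in GL(V)$, and let $x_1\in W$ be a semistable point whose image is contained in $g_1V_0$. If $g_1M_{\ge j}$ contains a nonzero $H$-invariant vector, then*
$$j\le\big(|\lambda|-\theta\|\lambda^0\|\big)\mu.$$

The proof rests on the next computation. We give $M$ a Hermitian form invariant under the unitary group of $V$.

**Lemma 4.0.3.** *Let $u\in M^H$ be a unit vector and $\eta\in\mathfrak{sl}(V)$. Then*
$$\langle\eta u,u\rangle=0,\qquad \|\eta u\|^2\ge\frac{\|\lambda^0\|^2}{q}\,|\eta_{\mathfrak p}|^2.$$

*Proof.* The linear form $\eta\mapsto\langle\eta u,u\rangle$ is $H_c$-invariant. It vanishes because $\mathfrak{sl}(V)^H=0$.

Since $\mathfrak hu=0$, we have $\eta u=\eta_{\mathfrak p}u$. The Hermitian form $\eta\mapsto\|\eta u\|^2$ on $\mathfrak p$ is $H_c$-invariant. By Schur's lemma it equals $c\,|\eta|^2$ for a constant $c$.

Now sum $\|\eta u\|^2$ over an orthonormal basis of $\mathfrak h\oplus\mathfrak p$ compatible with the decomposition. The sum is $qc$. It is also the eigenvalue on $M$ of the Casimir operator of the trace form. Thus
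$$qc=\|\lambda^0\|^2+\sum_{i<j}(\lambda_i-\lambda_j)\ge\|\lambda^0\|^2. \qquad∎$$

*Proof of Lemma 4.0.2.* If $\lambda^0=0$, then $M$ is a line, equal to $M_{|\lambda|\mu}$, and the claim is clear. Assume $\lambda^0\neq0$. Let $u\in g_1M_{\ge j}$ be an invariant unit vector, and fix $\varepsilon>0$ with $\varepsilon|\xi^0|<\mu$.

**Step 1.** *We may assume that $|\rho(x_1)_{\mathfrak h}|\le\varepsilon$ and that $g_1$ is unitary.*

Replacing $(g_1,x_1)$ by $(hg_1,hx_1)$ with $h\in H$ preserves the hypotheses, because $hu=u$. So the first condition can be arranged by Lemma 2.2.1.

Consider the increasing filtration of $V$ whose $i$-th term is spanned by the basis vectors with $\xi_l\le i$. Its stabilizer preserves $V_0$ and each $M_{\ge j}$. By the Gram–Schmidt process, we can make $g_1$ unitary by multiplying it on the right by an element of this stabilizer.

**Step 2.** *The traceless Hermitian operator $\Xi=g_1\operatorname{diag}(\xi^0)g_1^{-1}$ satisfies $|\Xi_{\mathfrak p}|\ge\mu-\varepsilon|\xi^0|$.*

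The operator $\Xi$ acts by $-\mu$ on $g_1V_0$, which contains the image of $\rho(x_1)$. So $\operatorname{tr}(\Xi\rho(x_1))=-\mu$. It follows that
$$\mu\le|\Xi_{\mathfrak h}|\,|\rho(x_1)_{\mathfrak h}|+|\Xi_{\mathfrak p}|\,|\rho(x_1)_{\mathfrak p}|\le\varepsilon|\xi^0|+|\Xi_{\mathfrak p}|.$$

**Step 3.** Let $Z$ be the Hermitian operator by which $-\Xi$ acts on $M$. It acts on $g_1M_i$ by $i-|\lambda|\mu$. The weights of $S_\lambda V$ lie in the convex hull of the permutations of $\lambda$. So, by the Cauchy–Schwarz inequality, all eigenvalues of $Z$ are at most
$$z_+=\|\lambda^0\|\,|\xi^0|.$$
The vector $u$ involves only eigenvalues that are at least $z_-=j-|\lambda|\mu$. Therefore
$$0\le\big\langle(Z-z_-)(z_+-Z)u,u\big\rangle=-\|Zu\|^2-z_-z_+,$$
where we used $\langle Zu,u\rangle=0$. This is the Bhatia–Davis inequality [1]. By Lemma 4.0.3 and Step 2,
$$z_-\le-\frac{\|Zu\|^2}{z_+}\le-\frac{\|\lambda^0\|\,(\mu-\varepsilon|\xi^0|)^2}{q\,|\xi^0|}.$$
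Let $\varepsilon\to0$ and apply Lemma 3.2.3(1). We obtain $z_-\le-\theta\|\lambda^0\|\mu$, as required. ∎

*Proof of Lemma 4.0.1.* Since $O$ contains $\mathbb Q$, Cauchy's formula holds over $O$:
$$\operatorname{Sym}(L^\vee)=\bigoplus_\lambda S_\lambda(\Lambda^\vee)\otimes_{\mathbb C} S_\lambda(\mathbb C^m).$$
Expand $f$ in a basis of $S_\lambda(\mathbb C^m)$, and let $u\in M^H$ be a nonzero coefficient. By Lemma 3.2.3(2),
$$e\operatorname{ord}_E(f)\le j,\qquad\text{where } j=\operatorname{ord}_{S_\lambda(\Lambda^\vee)}(u).$$

We have $S_\lambda(\Lambda^\vee)=g\big(\bigoplus_i t^{-i}M_i\otimes O\big)$. So the $M_i$-component of $g^{-1}u$ is divisible by $t^{j-i}$. Reducing modulo $t$ gives $\bar g^{-1}u\in M_{\ge j}\otimes\kappa$.

Consider the pairs $(g_1,x_1)$ such that $x_1$ is semistable, the image of $x_1$ lies in $g_1V_0$, and $g_1^{-1}u\in M_{\ge j}$. They form a locally closed subvariety of $GL(V)\times W$, defined over $\mathbb C$. It has the $\kappa$-point $(\bar g,\bar x)$, so it has a complex point. Lemma 4.0.2 now gives the bound on $j$. ∎

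## 5. The proof of the main theorem

It remains to estimate the average of $\|\lambda^0\|$ over $R$.

**Lemma 5.0.1.** *Suppose $m>N$ and $m\ge2(q-1)$. As $k\to\infty$ through sufficiently divisible integers, the limit*
$$\sigma=\lim_k\frac1{k\dim R_{kmN}}\sum_{|\lambda|=kmN}\|\lambda^0\|\dim R_\lambda$$
*exists, and $\sigma\ge\sqrt{m(q-1)/8}$.*

*Proof.* For $\alpha\in\mathcal C\cap\mathbb Z^N$, let $V_\alpha$ be the irreducible representation of $PGL(V)$ with highest weight $\alpha$. With the Cartan product, $\bigoplus_\alpha V_\alpha\otimes V_\alpha^*$ is a finitely generated algebra. So is the algebra of invariants
$$B=\bigoplus_\alpha V_\alpha\otimes(V_\alpha^*)^H.$$
Let $p$ and $\nu$ be attached to $B$ by Lemma 2.3.1.

The partitions of $kmN$ with at most $N$ parts are the vectors $\lambda=(km,\dots,km)+\alpha$, where $\alpha\in\mathcal C\cap\mathbb Z^N$ and $\alpha_N\ge-km$. For these, $\lambda^0=\alpha$. Weyl's dimension formula gives
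$$\dim R_\lambda=\dim B_\alpha\cdot\prod_{i=1}^N\prod_{j=N+1}^m\frac{km+\alpha_i+j-i}{j-i}.$$
Divide the double product by $k^{N(m-N)}$, put $y=\alpha/k$, and extend by zero where $y_N<-m$. The resulting functions converge uniformly to a positive constant multiple of
$$\varphi(y)=\prod_{i=1}^N\max(m+y_i,0)^{m-N}.$$
They all vanish outside a fixed compact subset of $\mathcal C$. The function $\varphi$ is continuous and positive near the origin, and $\nu$ is homogeneous and nonzero. Hence $\int\varphi\,d\nu>0$.

It follows that $\dim R_{kmN}$ grows like $k^{p+N(m-N)}$. Comparing with Proposition 3.1.1(1), we find $p=q$. It also follows that
$$\sigma=\frac{\int\|y\|\,\varphi(y)\,d\nu}{\int\varphi(y)\,d\nu}.$$

Write $y=rw$ with $r\ge0$ and $\|w\|=1$. Since $\nu$ is homogeneous of degree $q$, it is the product of $r^{q-1}dr$ and a measure on the set of directions $w$. So it suffices to bound, for each fixed $w$, the mean of $r$ with respect to the density
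$$F(r)=r^{q-1}\varphi(rw).$$
For $0<r\le m/2$ we use $\sum w_i=0$ and $\sum w_i^2=1$ to get
$$(\log F)'(r)=\frac{q-1}r-(m-N)\sum_i\frac{r\,w_i^2}{m(m+rw_i)}\ \ge\ \frac{q-1}r-\frac{2r}m.$$
Put $r_0=\sqrt{m(q-1)/2}$. Our assumption gives $r_0\le m/2$, so $F$ is increasing on $[0,r_0]$. The mean of $r$ over this interval is therefore at least $r_0/2$. On the remaining part of the ray we have $r\geq r_0$. Hence $\sigma\ge r_0/2$. ∎

Now let $m\ge8N^8$, and let $E$ be a $GL_m$-invariant prime divisor over $X$. Let $e$ and $\mu$ be as in 3.2. Theorem 1.4.2 comes down to the following two claims.

**Claim 1.** $e\,S(E)\le(mN-\theta\sigma)\mu$.

**Claim 2.** $\theta\sigma>N(N-1)$.

*Proof.* For Claim 1, note that the filtration of $R_{kmN}$ by $\operatorname{ord}_E$ consists of $GL_m$-submodules. So it has a compatible basis in which every vector lies in some $R_\lambda$. Apply Lemma 4.0.1 to each basis vector, sum, and pass to the limit using Lemma 5.0.1.

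For Claim 2, Lemma 5.0.1 gives $\sigma\ge N^4\sqrt{q-1}$. Since $2\le q\le N^2-4$, we have
$$\frac{q^2}{q-1}=q+1+\frac1{q-1}<N^2,$$
and so $\sqrt{q-1}/q>1/N$. Therefore
$$\theta\sigma>\frac{N^3}{\sqrt{N(N-1)}}>N(N-1). \qquad∎$$

*Proof of Theorem 1.4.2.* By Proposition 3.1.1, $X$ is a Fano variety with klt singularities. Proposition 3.3.1 and the two claims give
$$e\big(A(E)-S(E)\big)\ge\big(\theta\sigma-N(N-1)\big)\mu>0,$$
because $\mu>0$ by Lemma 3.2.3(1). This holds for every $GL_m$-invariant prime divisor $E$ over $X$. By Theorem 1.3.1, $X$ is K-polystable. ∎

*Proof of Theorem 1.2.1 and Corollary 1.2.2.* The theorem is the case $V=\operatorname{Hom}(\mathbb C^a,\mathbb C^b)$ of Theorem 1.4.2, combined with Theorem 1.1.1.

If $\gcd(a,b)=1$, then $X(m;a,b)$ is a smooth Kähler–Einstein Fano variety of Picard rank one. By the Kobayashi–Lübke theorem [10], its tangent bundle is an orthogonal sum of parallel stable subbundles. A Fano manifold is simply connected. So if there were two or more summands, the de Rham decomposition would express $X(m;a,b)$ as a nontrivial product. This contradicts Picard rank one. ∎
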